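\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}

\title[Random spheres and invariant random subgroups]{Random spheres and invariant random subgroups of groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a group of intermediate growth can have $2^{\aleph_0}$ continuous ergodic invariant random subgroups. Each of them is the pointwise stabilizer of a union of spheres around one random point of the boundary of the binary tree.
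\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Benli, Grigorchuk and Nagnibeda \cite{BGN} that some finitely generated group of intermediate growth carries $2^{\aleph_0}$ continuous ergodic invariant random subgroups.

The subgroups of a countable group $G$ form a closed subset $\Sub(G)$ of $\{0,1\}^G$, on which $G$ acts by conjugation. An \emph{invariant random subgroup} (IRS) is a Borel probability measure preserved by this action. It is \emph{continuous} if it has no atoms. A basic source of continuous ergodic IRS, emphasized by Vershik \cite{V}, is an ergodic action on an atomless probability space in which a point is determined by its stabilizer. The action of a weakly branch group on the boundary of its tree is of this kind \cite{BG}. This gives one such IRS on each of Grigorchuk's groups $G_\om$ of intermediate growth \cite{G1}.

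The proof in \cite{BGN} collects these measures, one for each $\om$ in an uncountable set $\Lambda$, on a universal group $U_\Lambda$ that covers all the $G_\om$, $\om\in\Lambda$. The set $\Lambda$ has to be constructed so that the growth stays subexponential, and the measures are separated using just-infiniteness and the isomorphism classification of the $G_\om$. Dudko and Grigorchuk \cite{DG1} found countably many continuous ergodic IRS on a single branch group. Bencs and T\'oth \cite[Theorem 3]{BT} then found $2^{\aleph_0}$ on every weakly branch group, which is the simplest earlier proof known to us. They translate a closed subset of the boundary by a Haar-random element of the closure of the group and take its pointwise stabilizer. Their argument works in the space of closed sets. It uses the measurability of the fixed-set map into this space, a colouring argument showing that a closed non-open set has infinitely many translates, and the fact that a closed set is the fixed set of its pointwise stabilizer.

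From \cite{BT} we take the ideas of using pointwise stabilizers, of recovering a set from its stabilizer, and of telling sets apart by their measure. The IRS below are in fact members of their family. Unions of cylinders along a ray also occur as examples in \cite{DG2}. Our observation is that one random boundary point $\xi$ is enough. The binary digits of a number $t$ select a union of spheres around $\xi$, which has measure $t$ and has $\xi$ as its only boundary point. The resulting IRS is an injective equivariant image of the uniform measure, so it inherits ergodicity and continuity, and one fixed event has probability $t$ under it. The closure of the group, Haar measure, the space of closed sets and the counting of translates are not needed.

The only theorem we quote beyond elementary measure theory is that the groups $G_\om$ have intermediate growth, on which both earlier proofs also rest. In the notation recalled in Section 2, we prove the following.

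\begin{mainthm}
There is a subset $\Lambda\subset\Om$ for which the four-generated group $U_\Lambda$ has intermediate growth and $2^{\aleph_0}$ distinct continuous ergodic IRS. Moreover, $U_\Lambda$ has $2^{\aleph_0}$ such IRS whenever $\Lambda$ contains a sequence that is not eventually constant.
\end{mainthm}

The second assertion covers, in particular, the groups of intermediate growth constructed in \cite{BGN}.

\section{Grigorchuk groups and universal groups}

\subsection{Definitions and growth}

Let $T$ be the rooted tree of finite binary words and let $X=\{0,1\}^{\N}$ be its boundary, where $\N=\{1,2,\dots\}$. A \emph{cylinder} of level $n$ is a set $vX$ with $v$ a word of length $n$. Let $a$ be the automorphism of $T$ that changes the first letter. For automorphisms $g,h$, let $(g,h)$ be the automorphism $0v\mapsto 0g(v)$, $1v\mapsto 1h(v)$. Thus $a(g,h)a=(h,g)$.

Let $\Om=\{0,1,2\}^{\N}$, let $\tau$ be the shift on $\Om$, and let $\Om_0$ be the set of eventually constant sequences. The group $G_\om$ is generated by $a$ and the recursively defined automorphisms
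\[
b_\om=(u_2,b_{\tau\om}),\qquad c_\om=(u_1,c_{\tau\om}),\qquad d_\om=(u_0,d_{\tau\om}),
\]
where $u_i=1$ if $\om_1=i$ and $u_i=a$ otherwise. On the cylinder $1^{n-1}0X$, each of these three either does nothing or changes the $(n+1)$-st letter, according to the value of $\om_n$. Hence they commute, and none of them is trivial unless $\om$ is constant.

\begin{thm}[Grigorchuk \cite{G1}]\label{growth}
For $\om\in\Om\setminus\Om_0$, the growth of $G_\om$ is neither polynomial nor exponential.
\end{thm}

\begin{defn}
For non-empty $\Lambda\subset\Om$, the \emph{universal group} $U_\Lambda$ is the subgroup of $\prod_{\om\in\Lambda}G_\om$ generated by $(a)_{\om\in\Lambda}$, $(b_\om)_{\om\in\Lambda}$, $(c_\om)_{\om\in\Lambda}$ and $(d_\om)_{\om\in\Lambda}$.
\end{defn}

This group maps onto $G_\om$ for each $\om\in\Lambda$, and $U_{\{\om\}}=G_\om$.

\subsection{Branch structure}

Write $\supp(g)$ for the set of points of $X$ moved by $g$.

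\begin{defn}
An action of a group $G$ on $T$, faithful or not, is \emph{weakly branch} if it is transitive on every level and for every cylinder $C$ there is $g\in G$ with $\varnothing\ne\supp(g)\subset C$.
\end{defn}

The next fact is classical and goes back to \cite{G1}. We include a version of the usual commutator argument for completeness.

\begin{lem}\label{wb}
For $\om\in\Om\setminus\Om_0$, the action of $G_\om$ on $T$ is weakly branch.
\end{lem}

\begin{proof}
We treat all $\om\notin\Om_0$ at once. For $s\in\{b_\om,c_\om,d_\om\}$, let $s'$ be the corresponding generator of $G_{\tau\om}$. One of the three has the form $y=(1,y')$. Each of the other two has the form $x=(a,x')$, and then $axa=(x',a)$. The second coordinates of these elements generate $G_{\tau\om}$, so
\begin{equation}\label{lift}
\text{for every $h\in G_{\tau\om}$ there is an element of the form $(*,h)$ in $G_\om$.}
\end{equation}
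Together with $a\in G_\om$, this gives transitivity by induction on the level.

Let $K_\om(s)$ be the normal closure of $[a,s]$ in $G_\om$. It is non-trivial: we have $s=(u,s')$ with $u\in\{1,a\}$ and $s'\notin\{1,a\}$, so $asa\neq s$. Choose $x$ as above so that $s\in\{x,y\}$. Since $s$ is central modulo $K_\om(s)$, this subgroup contains
\[
[axa,y]=(1,[a,y']).
\]
Conjugating by the elements in \eqref{lift} gives $1\times K_{\tau\om}(y')\le K_\om(s)$. Iterating this inclusion $n$ times, we find a non-trivial element of $G_\om$ supported in $1^nX$. By transitivity, its conjugates serve for all cylinders of level $n$.
\end{proof}

\section{Invariant random subgroups}

\subsection{The uniform measure and spheres}

The uniform measure $\mu$ on $X$ gives mass $2^{-n}$ to each cylinder of level $n$. It has no atoms and is preserved by all automorphisms of $T$. It is ergodic for every level-transitive action. Indeed, if $Y$ is an invariant Borel set, then the measure $\mu(Y\cap\cdot\,)$ gives equal mass to cylinders of equal level. It therefore equals $\mu(Y)\mu$, and so $\mu(Y)=\mu(Y)^2$.

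For $\xi\in X$, the \emph{sphere} $S_n(\xi)$ is the set of sequences that first differ from $\xi$ in position $n$. It is a cylinder of level $n$, and the spheres around $\xi$ partition $X\setminus\{\xi\}$. Let $t\in(0,1)$ be irrational, with binary expansion $t=\sum_{n\ge1}t_n2^{-n}$. Both digits occur infinitely often. Put
\[
O_t(\xi)=\bigcup_{n\,:\,t_n=1}S_n(\xi).
\]
This is an open set of measure $t$. Its topological boundary is $\{\xi\}$, because the chosen spheres accumulate at $\xi$ and the remaining spheres are open. Directly from the definition, for every automorphism $g$ of $T$,
\begin{equation}\label{sym}
gO_t(\xi)=O_t(g\xi),\qquad\text{and}\qquad \eta\in O_t(\xi)\iff\xi\in O_t(\eta).
\end{equation}

\subsection{The construction}

\begin{prop}\label{irs}
Suppose that a countable group $G$ has a weakly branch action on $T$. For irrational $t\in(0,1)$, let $H_t(\xi)\le G$ be the pointwise stabilizer of $O_t(\xi)$. Then the measures $\nu_t=(H_t)_*\mu$ are pairwise distinct continuous ergodic IRS of $G$.
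\end{prop}

\begin{proof}
By \eqref{sym}, the map $H_t\colon X\to\Sub(G)$ is equivariant, and it is Borel because for each $g\in G$ the set
\[
\{\xi : g\notin H_t(\xi)\}=\bigcup_{\eta\in\supp(g)}O_t(\eta)
\]
is open. So $\nu_t$ is invariant and ergodic, as $\mu$ is.

We claim that for every cylinder $C$,
\begin{equation}\label{key}
H_t(\xi)\text{ fixes $C$ pointwise}\iff C\subset O_t(\xi).
\end{equation}
The implication from right to left is the definition of $H_t(\xi)$. If $C\not\subset O_t(\xi)$, then $C$ meets a sphere $S_n(\xi)$ with $t_n=0$. (This holds also when $\xi\in C$, since $C$ then contains all but finitely many spheres.) An element with non-empty support inside the cylinder $C\cap S_n(\xi)$ belongs to $H_t(\xi)$ and moves a point of $C$. This proves \eqref{key}.

By \eqref{key}, the subgroup $H_t(\xi)$ determines the open set $O_t(\xi)$, and hence its boundary point $\xi$. Thus $H_t$ is injective and $\nu_t$ has no atoms.

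Finally, fix $\eta\in X$ and let $E$ be the set of subgroups that fix pointwise some cylinder containing $\eta$. It is a countable union of closed subsets of $\Sub(G)$ and does not depend on $t$. By \eqref{key} and \eqref{sym},
\[
\nu_t(E)=\mu\{\xi:\eta\in O_t(\xi)\}=\mu(O_t(\eta))=t.
\]
Hence the measures $\nu_t$ are distinct.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\om\in\Lambda\setminus\Om_0$. The group $U_\Lambda$ acts on $T$ through its quotient $G_\om$, and this action is weakly branch by Lemma \ref{wb}. Proposition \ref{irs} gives $2^{\aleph_0}$ distinct continuous ergodic IRS of $U_\Lambda$. For $\Lambda=\{012012\ldots\}$, the group $U_\Lambda$ has intermediate growth by Theorem \ref{growth}.
\end{proof}

\subsection{Two complements}

Neither of the following remarks is needed for the Main Theorem.

\begin{rem}
The proof of Proposition \ref{irs} works on any locally finite spherically homogeneous rooted tree in which every vertex has at least two children, so it recovers \cite[Theorem 3]{BT}. Spheres are then finite unions of cylinders, and their measures $m_n$ satisfy $m_n\ge\sum_{k>n}m_k$. The last formula becomes $\nu_t(E)=\sum_n t_nm_n$, which is strictly increasing in the irrational number $t$.
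\end{rem}

\begin{rem}
One can also have $|\Lambda|=2^{\aleph_0}$, as in the examples of \cite{BGN}. Here is a form of the diagonal argument of \cite{G2,BGN} that uses only Theorem \ref{growth}.

For $\om\notin\Om_0$, whether a word of length at most $n$ in $a,b,c,d$ is trivial in $G_\om$ depends only on $\om_1,\dots,\om_n$. To see this, use the relations $a^2=b^2=c^2=d^2=bcd=1$ to make $a$ alternate with the other letters. A single letter, or a word with an odd number of letters $a$, is non-trivial. Any other non-empty alternating word equals $(w_0,w_1)$, where $w_0,w_1$ are shorter words in the generators of $G_{\tau\om}$, determined by the word and $\om_1$. The claim follows by induction. So the number $\gamma_\Lambda(n)$ of elements of length at most $n$ in $U_\Lambda$, for $\Lambda\subset\Om\setminus\Om_0$, depends only on the set of prefixes of length $2n$ of the sequences in $\Lambda$.

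For $P\subset\N$, let $\Lambda(P)$ consist of the sequences $012z_1012z_2\ldots\in\Om$ with $z_i=0$ for $i\notin P$. If $P$ is finite, then $\gamma_{\Lambda(P)}\le\prod_{\om\in\Lambda(P)}\gamma_{\{\om\}}$ is subexponential. Start with $p_1=1$. Given $P_k=\{p_1,\dots,p_k\}$, choose $n_k\geq1$ with $\gamma_{\Lambda(P_k)}(n_k)\le(1+1/k)^{n_k}$, and put $p_{k+1}=p_k+2n_k$. The set $\Lambda=\Lambda(\{p_1,p_2,\dots\})$ has cardinality $2^{\aleph_0}$ and the same prefixes of length $2n_k$ as $\Lambda(P_k)$. Thus $\gamma_\Lambda(n_k)\le(1+1/k)^{n_k}$ for all $k$, and by submultiplicativity
\[
\lim_n\gamma_\Lambda(n)^{1/n}=\inf_n\gamma_\Lambda(n)^{1/n}=1.
\]
Since $U_\Lambda$ maps onto a group of intermediate growth, its own growth is intermediate. It has $2^{\aleph_0}$ continuous ergodic IRS by the Main Theorem.
\end{rem}

\end{document}
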